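# Flag subdivisions and alternating sums of γ-vectors

Claude

*Autonomous unpublished manuscript*

## Introduction

A triangulation Γ of a simplex has a local $h$-polynomial, defined by Stanley [St]. This polynomial is symmetric, so it has a γ-expansion, whose coefficients form the local γ-vector.

Athanasiadis conjectured that the local γ-vector is nonnegative whenever Γ is flag and vertex-induced [A, Conj. 5.4]. He proved this for simplices with at most four vertices and for iterated edge subdivisions. Juhnke-Kubitzke, Murai and Sieg proved it for barycentric subdivisions of regular cell subdivisions [JMS]. For the related question of unimodality, see [LS].

The conjecture is stronger than Gal's conjecture on flag spheres [G]. Choi recently proved the latter by means of a vanishing theorem for right-angled Coxeter groups [C].

For a face $F$ of the simplex $[d]=\{1,\dots,d\}$, let $\xi_F(z)$ be the local γ-polynomial of the restriction of Γ to $F$. Consider the sum

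$$\sum_{F\subset[d]}\xi_F(z)\prod_{i\notin F}\lambda_i .$$

Choi's theorem gives its coefficientwise nonnegativity when every $\lambda_i$ is $1$. Athanasiadis's conjecture asserts the same when every $\lambda_i$ is $0$.

We prove nonnegativity, in every dimension, when each $\lambda_i$ is either $1/2$ or $2z$. **This does not settle the conjecture.** With all weights equal to $2z$, it gives the conjectured inequality in degree $k$ up to an explicit error. The error involves only local γ-numbers of the boundary in degrees less than $k$.

The case in which all weights are $1/2$ can also be deduced from Choi's theorem by doubling along vertices, as in [DO]. The weight $2z$ is the new point.

In §1, we state the vanishing theorem of [C] in the form that we need. In §2, we attach a complex of free graded modules to a face of a flag sphere.

In §3, we transfer this complex to a product of projective lines and determine the sign of an Euler characteristic. The choice of line bundle and this method of proving positivity come from Eisenbud and Schreyer [ES].

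In §4, we obtain the inequalities and some cases of the conjecture. We also characterize homologically the flag spheres with $\gamma_k=0$.

## Notation

Simplicial complexes are finite and contain the empty face. Homology spheres and balls are taken over $\mathbf F_2$, with the usual condition on all links. For a polynomial $f$, we write $f\ge0$ if all its coefficients are nonnegative.

Let $L$ be a homology $(m-1)$-sphere. Its γ-polynomial $\gamma(L)=\sum_k\gamma_k(L)z^k$ is defined by

$$h(L,t)=\sum_k\gamma_k(L)\,t^k(1+t)^{m-2k}.$$

We set $f_L(y)=\sum_{\rho\in L}y^{|\rho|}$. The variables $y$, $Y$ and $z$ are always related by

$$y=(Y^{-1}-1)/2,\qquad z=(1-Y^2)/4 .$$

Since $f_L(y)=(1+y)^m h(L,y/(1+y))$, we have

$$\gamma(L)=Y^m f_L(y). \tag{0.1}$$

Chain complexes are indexed homologically. No signs are needed in their differentials, since the characteristic is two.

Throughout, Δ is a flag homology $(d-1)$-sphere with vertex set $V$.

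## 1. The vanishing theorem for links

For a flag complex $K$, let $W_K$ be its right-angled Coxeter group. It is generated by involutions $s_v$, one for each vertex, and $s_v$ commutes with $s_w$ when $v$ and $w$ are adjacent. Let $G_K$ be the commutator subgroup.

The algebra $\mathbf F_2G_K$ has a Hughes-free division ring of fractions $D_K$. We use two standard properties, recalled in [C, §3].

- The ring $D_K$ is unique up to isomorphism over $\mathbf F_2G_K$.
- For a subgroup $H$, the division closure of $\mathbf F_2H$ in $D_K$ is the Hughes-free division ring of $H$.

**Theorem 1.1** (Choi [C, Prop. 4.5, Lem. 4.6]). *If $L$ is a flag homology $(m-1)$-sphere, then $\mathrm H_i(G_L;D_L)=0$ for $2i\ne m$.*

We set

$$M^K:=\mathbf F_2W_K\otimes_{\mathbf F_2G_K}D_K,$$

and abbreviate $W_\Delta$, $G_\Delta$, $D_\Delta$, $M^\Delta$ to $W$, $G$, $D$, $M$. Then $M$ is a left $W$-module and a right $D$-vector space of dimension $2^{|V|}$. All dimensions over $D$ will be divided by $2^{|V|}$, so that $\dim M=1$.

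**Lemma 1.2.** *If $K$ is an induced subcomplex of Δ, then $M$ is a direct sum of copies of $M^K$ as a $W_K$-module.*

*Proof.* We have $M=\bigoplus_{g\in W/G}g\otimes D$. By the uniqueness of $D$, conjugation by $g$ extends to an automorphism of $D$. Hence each summand is isomorphic to $D$ as a $G$-module.

Since $G\cap W_K=G_K$, the group $W_K/G_K$ permutes the summands freely. Thus $M$ is a direct sum of modules induced from the $G_K$-module $D$. This module is a left vector space over $D_K$, and the lemma follows. *q.e.d.*

Set $e_v:=1+s_v$. For a face σ, define

$$e_\sigma:=\prod_{v\in\sigma}e_v,\qquad M_\sigma:=e_\sigma M .$$

Lemma 1.2 for the simplex σ says that $M$ is free over $\mathbf F_2[e_v:v\in\sigma]/(e_v^2)$. In particular, $\dim M_\sigma=2^{-|\sigma|}$.

For $\sigma\in\Delta$, we define a complex $C(\sigma)$ of right $D$-vector spaces by

$$C(\sigma)_i:=\bigoplus_{\sigma\subset\rho\in\Delta,\ |\rho\setminus\sigma|=i}M_\rho .$$

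Its differential is the sum of the inclusions $M_\rho\subset M_{\rho\setminus v}$ for $v\in\rho\setminus\sigma$.

**Lemma 1.3.** *(1) For every flag complex $K$, the complex $\bigoplus_{\rho\in K}e_\rho M^K$, with the inclusions as differential, computes $\mathrm H_*(G_K;D_K)$.*

*(2) For $\sigma\in\Delta$, we have $\mathrm H_i(C(\sigma))=0$ unless $2i=d-|\sigma|$.*

*Proof.* (1) The Davis complex of $K$ is contractible, and $G_K$ acts freely on it. Its cubes are the cosets of the subgroups $W_\rho$ for $\rho\in K$. Tensoring its cellular chain complex with $M^K$ over $W_K$ therefore gives a complex that computes $\mathrm H_*(G_K;D_K)$.

The term for ρ is $M^K/\sum_{v\in\rho}e_vM^K$, and its map to the term for $\rho\setminus v$ is multiplication by $e_v$. By freeness, multiplication by $e_\rho$ identifies this term with $e_\rho M^K$. Under these identifications, the maps become the inclusions.

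(2) Let $L=\operatorname{lk}\sigma$. The star $\sigma*L$ is induced in Δ, and $M^{\sigma*L}=\mathbf F_2W_\sigma\otimes M^L$. By Lemma 1.2, $C(\sigma)$ is a direct sum of copies of the complex in (1) for $L$, as a complex of $\mathbf F_2$-vector spaces. Now apply Theorem 1.1. *q.e.d.*

## 2. A complex attached to a face

Fix a face $\tau\in\Delta$ and a partition $\tau=I\sqcup J$. Let Γ be the subcomplex of Δ induced on $V\setminus\tau$.

For $\rho\in\Gamma$, we set

$$\tau(\rho):=\{u\in\tau:\rho\cup u\in\Delta\},\qquad
\bar M_\rho:=M_\rho\Big/\sum_{u\in\tau(\rho)}M_{\rho\cup u}.$$

Since Δ is flag, its faces are exactly the sets $\rho\cup Q$ with $\rho\in\Gamma$ and $Q\subset\tau(\rho)$. Freeness over the algebra of the face $\rho\cup\tau(\rho)$ gives

$$\dim\bar M_\rho=2^{-|\rho|-|\tau(\rho)|}. \tag{2.1}$$

For $w\in\rho$, we have $\tau(\rho)\subset\tau(\rho\setminus w)$. Hence inclusion induces a natural map $\bar M_\rho\to\bar M_{\rho\setminus w}$.

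Let $\sigma\in\Gamma$ and $P\subset\tau(\sigma)$. We denote by $\bar C(\sigma,P)$ the direct sum of the spaces $\bar M_\rho$ with $\sigma\subset\rho\in\Gamma$ and $P\subset\tau(\rho)$. The summand $\bar M_\rho$ has degree $|\rho\setminus\sigma|$. The differential is the sum of the natural maps for $w\in\rho\setminus\sigma$.

**Lemma 2.1.** *The complex $\bar C(\sigma,P)$ is quasi-isomorphic to $C(\sigma\cup P)$.*

*Proof.* Filter $C(\sigma\cup P)$ by the number of vertices outside τ. The graded piece belonging to $\rho\in\Gamma$ is

$$\bigoplus_{P\subset Q\subset\tau(\rho)}M_{\rho\cup Q}.$$

By freeness, this is a direct sum of tensor products of the injections $(e_u)\to\mathbf F_2[e_u]/(e_u^2)$, for $u\in\tau(\rho)\setminus P$. Its only homology is therefore

$$M_{\rho\cup P}\Big/\sum_{u\in\tau(\rho)\setminus P}M_{\rho\cup P\cup u},$$

at the position $Q=P$.

These quotients form a quotient complex of $C(\sigma\cup P)$. The projection is a quasi-isomorphism, since it is one on each graded piece. Multiplication by $e_P$ identifies $\bar M_\rho$ with the displayed quotient and commutes with the natural maps. *q.e.d.*

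Let $S:=D[p_v:v\in V]$, with central variables $p_v$. We define a complex $\mathsf F$ of free right $S$-modules. It has one summand $\bar M_\rho\otimes_DS$ for each triple

$$(\sigma,\rho,P),\qquad \sigma\subset\rho\in\Gamma,\quad P\subset J\cap\tau(\rho),$$

and this summand has homological degree $|\rho\setminus\sigma|+|P|$. Its differential is the sum of the following maps.

(a) The natural map to $(\sigma,\rho\setminus w,P)$, for $w\in\rho\setminus\sigma$.

(b) Multiplication by $p_w$ into $(\sigma\cup w,\rho,P)$, for $w\in\rho\setminus\sigma$.

(c) Multiplication by $p_u$ into $(\sigma,\rho,P\setminus u)$, for $u\in P$.

Two successive maps concern distinct vertices and can be applied in either order. Hence the square of the differential is zero.

Write $1_A\in\mathbf Z^V$ for the indicator vector of $A\subset V$. We give $p_v$ the multidegree $1_{\{v\}}$, and the generators of the summand $(\sigma,\rho,P)$ the multidegree $1_P-1_\sigma$. The differential preserves multidegrees.

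**Lemma 2.2.** *We have $\mathrm H_i(\mathsf F)=0$ for $i\ne0$.*

*Proof.* Fix $b\in\mathbf Z^V$. The summand $(\sigma,\rho,P)$ contributes one copy of $\bar M_\rho$ in multidegree $b$ if $b+1_\sigma-1_P\ge0$, and nothing otherwise. We may thus assume that $b_w\ge-1$ for $w\notin\tau$ and $b_u\ge0$ for $u\in\tau$. Set

$$\sigma_0:=\{w\notin\tau:b_w=-1\},\qquad P_0:=\{u\in J:b_u\ge1\}.$$

The contributing triples are those with $\sigma_0\subset\sigma\subset\rho$ and $P\subset P_0\cap\tau(\rho)$.

Filter this component of $\mathsf F$ by $|\rho|$. Only the maps (b) and (c) remain in the associated graded complex, and they become identities. The piece for $\rho\supset\sigma_0$ is the tensor product of $\bar M_\rho$ with one acyclic two-term complex for each element of

$$(\rho\setminus\sigma_0)\cup(P_0\cap\tau(\rho)).$$

If this set is nonempty, the piece is acyclic. If it is empty, the piece is a single term in degree zero. *q.e.d.*

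We assign to the triple $(\sigma,\rho,P)$ the *twist* $n=d-|\sigma|+|P|$, and define

$$E(Y):=\sum_{(\sigma,\rho,P)}(-1)^{|\rho\setminus\sigma|+|P|}\,(\dim\bar M_\rho)\,Y^{d-|\sigma|+|P|}.$$

Set $c_u:=1/2$ for $u\in I$ and $c_u:=1-2z$ for $u\in J$.

**Lemma 2.3.** *We have*

$$E(Y)=\sum_{Q\subset\tau}(-1)^{|Q|}\Big(\prod_{u\in Q}c_u\Big)\gamma(\operatorname{lk}Q). \tag{2.2}$$

*In particular, $E$ is a polynomial in $z$.*

*Proof.* Summing over σ and $P$ and using (2.1), we get

$$E(Y)=Y^d\sum_{\rho\in\Gamma}y^{|\rho|}\Big(\frac12\Big)^{|I\cap\tau(\rho)|}\Big(\frac{1-Y}2\Big)^{|J\cap\tau(\rho)|}.$$

On the other hand, (0.1) gives

$$\gamma(\operatorname{lk}Q)=Y^{d-|Q|}\sum_{\rho\in\Gamma,\ Q\subset\tau(\rho)}y^{|\rho|}(1+y)^{|\tau(\rho)\setminus Q|}.$$

The right side of (2.2) is therefore

$$Y^d\sum_{\rho\in\Gamma}y^{|\rho|}\prod_{u\in\tau(\rho)}\big(1+y-c_uY^{-1}\big).$$

We have $1+y=(1+Y^{-1})/2$ and $1-2z=(1+Y^2)/2$. Hence the factor for $u$ equals $1/2$ if $u\in I$, and $(1-Y)/2$ if $u\in J$. *q.e.d.*

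## 3. The complex on a product of projective lines

Fix an integer $j\ge0$. Let $x$ be a central indeterminate. We extend scalars from $D$ to the division ring $D(x)$, keeping the same notation. This changes neither dimensions nor exactness. The infinite field $\mathbf k:=\mathbf F_2(x)$ is now central in $D$.

Let $X:=(\mathbf P^1_{\mathbf k})^j$, with homogeneous coordinates $(A_a:B_a)$ on the $a$-th factor. We use the line bundles

$$\mathcal L:=\mathcal O(1,\dots,1),\qquad \mathcal E:=\mathcal O(-1,1,3,\dots,2j-3).$$

Choose distinct elements $\alpha_v\in\mathbf k$ for $v\in V$, and substitute

$$p_v=\prod_{a=1}^j(A_a+\alpha_vB_a)\in \mathrm H^0(X,\mathcal L).$$

The maps (a), (b) and (c) then define a complex $\mathcal F$ of sheaves on $X$. Its summand for $(\sigma,\rho,P)$ is $\bar M_\rho\otimes_{\mathbf k}\mathcal L^{-n}$, where $n$ is the twist. All cohomology groups below are finite-dimensional right $D$-vector spaces.

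**Lemma 3.1.** *The homology sheaves of $\mathcal F$ vanish in nonzero degrees.*

*Proof.* Fix a point of $X$, and trivialize the line bundles near it. Let $N_v$ be the set of indices $a$ for which $A_a+\alpha_vB_a$ vanishes at the point. These sets are pairwise disjoint.

In the local ring we have $p_v=\epsilon_vm_v$, where $\epsilon_v$ is a unit and

$$m_v=\prod_{a\in N_v}(A_a/B_a+\alpha_v).$$

The units disappear from the differential after we rescale the generators of each summand by $\prod_{w\in\sigma}\epsilon_w\prod_{u\in P}\epsilon_u^{-1}$. Hence the stalk of $\mathcal F$ is obtained from $\mathsf F$ in two steps.

First we set $p_v=1$ whenever $N_v$ is empty. This operation is exact on $\mathbf Z^V$-graded modules.

Then we substitute $m_v$ for the remaining variables and localize. Each map $\mathbf k[p_v]\to\mathbf k[A_a/B_a:a\in N_v]$ is flat, because its target is torsion-free. Since the sets $N_v$ are disjoint, the whole base change is flat.

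The assertion now follows from Lemma 2.2. *q.e.d.*

**Lemma 3.2.** *The hypercohomology $\mathbf H^q(X,\mathcal F\otimes\mathcal E)$ vanishes for $q\ne0$.*

*Proof.* By Lemma 3.1, the complex is quasi-isomorphic to a sheaf in degree zero. This proves the vanishing for $q<0$.

For $q>0$, filter $\mathcal F$ by the twist. The maps (a) preserve the twist, while (b) and (c) lower it. The associated graded complex is thus a direct sum of the complexes

$$\bar C(\sigma,P)\otimes_{\mathbf k}\mathcal L^{-n},\qquad n=d-|\sigma|+|P|,$$

each shifted up by $|P|$ in homological degree.

By Lemmas 2.1 and 1.3, such a summand can have homology only in degree

$$|P|+\frac{d-|\sigma|-|P|}2=\frac n2 .$$

It is therefore acyclic if $n$ is odd. If $n=2i$, it is quasi-isomorphic to $H\otimes_{\mathbf k}\mathcal L^{-2i}$ in degree $i\ge0$, for some vector space $H$. After tensoring with $\mathcal E$, its hypercohomology in degree $q$ is

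$$H\otimes_{\mathbf k}\mathrm H^{q+i}(X,\mathcal E\otimes\mathcal L^{-2i}).$$

If $i<j$, the $(i+1)$-st factor of $\mathcal E\otimes\mathcal L^{-2i}$ is $\mathcal O(-1)$. All its cohomology then vanishes by the Künneth formula. If $i\ge j$ and $q>0$, the group vanishes because $q+i>\dim X$. *q.e.d.*

**Proposition 3.3.** *The coefficient of $z^j$ in $E$ is*

$$\frac{2^j}{j!}\,\dim\mathbf H^0(X,\mathcal F\otimes\mathcal E).$$

*Proof.* For every integer $n$, we have

$$\chi(X,\mathcal E\otimes\mathcal L^{-n})=\prod_{a=1}^j(2a-2-n).$$

Regard $Y$ as the power series $(1-4z)^{1/2}$. The coefficient of $z^j$ in $Y^n$ is

$$(-4)^j\binom{n/2}{j}=\frac{2^j}{j!}\prod_{a=1}^j(2a-2-n).$$

Summing over the terms of $\mathcal F$, we see that the coefficient of $z^j$ in $E$ is $2^j/j!$ times the Euler characteristic of $\mathcal F\otimes\mathcal E$. Lemma 3.2 completes the proof. *q.e.d.*

## 4. The inequalities for a sphere and a subdivision

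**Theorem 4.1.** *Let Δ be a flag homology sphere, and let $\tau=I\sqcup J$ be a partition of one of its faces. Then*

$$\sum_{Q\subset\tau}(-1)^{|Q|}\,2^{-|Q\cap I|}\,(1-2z)^{|Q\cap J|}\,\gamma(\operatorname{lk}Q)\ \ge\ 0 .$$

*Proof.* The left side is $E$ by Lemma 2.3. Each of its coefficients is nonnegative by Proposition 3.3. *q.e.d.*

For $\tau=\emptyset$, this is Gal's inequality, which Choi also derives from Theorem 1.1 applied to all links [C, Thm. 1.2]. For $\tau=J=\{v\}$, it reads

$$\gamma_k(\Delta)\ \ge\ \gamma_k(\operatorname{lk}v)-2\gamma_{k-1}(\operatorname{lk}v).$$

Without the last term, this is the inequality conjectured by Chudnovsky and Nevo [CN].

Now let Γ be a homology subdivision of the simplex on $[d]$, with $d\ge1$. Each face of Γ has a carrier $F\subset[d]$. The faces with carrier contained in $F$ form a homology ball $\Gamma_F$ of dimension $|F|-1$, whose interior faces are those with carrier $F$. The subdivision is *vertex-induced* if every $\Gamma_F$ is an induced subcomplex.

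The polynomial $\xi_F=\sum_k\xi_{F,k}z^k$ is defined by

$$\sum_{F'\subset F}(-1)^{|F\setminus F'|}h(\Gamma_{F'},t)=\sum_k\xi_{F,k}\,t^k(1+t)^{|F|-2k}.$$

We set $\xi_{F,k}=0$ outside the range $0\le k\le|F|/2$.

**Theorem 4.2.** *Let Γ be a flag vertex-induced homology subdivision of the simplex on $[d]$. For every partition $[d]=I\sqcup J$, we have*

$$\sum_{F\subset[d]}2^{-|I\setminus F|}\,(2z)^{|J\setminus F|}\,\xi_F\ \ge\ 0 .$$

*In particular, for every $k$,*

$$\xi_{[d],k}\ \ge\ -\sum_{r\ge1}2^r\sum_{|F|=d-r}\xi_{F,k-r}. \tag{4.1}$$

*Proof.* Take new vertices $u_1,\dots,u_d$. Let $\Delta(\Gamma)$ consist of the sets $\rho\cup\{u_i:i\in Q\}$, where $Q\subset[d]$ and $\rho\in\Gamma_{[d]\setminus Q}$. By [A, §§4–5], this is a flag homology $(d-1)$-sphere, and

$$\gamma(\Delta(\Gamma))=\sum_{F\subset[d]}\xi_F .$$

The link of $\{u_i:i\in Q\}$ is $\Delta(\Gamma_{[d]\setminus Q})$. Its γ-polynomial is therefore $\sum_{F\cap Q=\emptyset}\xi_F$.

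Apply Theorem 4.1 to the face $\{u_1,\dots,u_d\}$. The multiplier of $\xi_F$ in the resulting sum is $\prod_{i\notin F}(1-c_{u_i})$. Its factors are $1/2$ for $i\in I$ and $2z$ for $i\in J$. This proves the first assertion, and (4.1) is the case $J=[d]$. *q.e.d.*

The right side of (4.1) depends only on the boundary faces with fewer than $k$ vertices and on their carriers. It is independent of the triangulation of the interior.

**Corollary 4.3.** *Let Γ be as in Theorem 4.2.*

*(1) Suppose that some $J\subset[d]$ satisfies $\xi_{F,\,k-|J\setminus F|}=0$ for every $F\ne[d]$. Then $\xi_{[d],k}\ge0$.*

*(2) If $\deg\xi_F\le1$ for every $F\ne[d]$, then Athanasiadis's conjecture holds for Γ.*

*Proof.* For (1), take the coefficient of $z^k$ in Theorem 4.2.

For (2), we have $\xi_{[d],0}=0$. If $d\ge2$, then $\xi_{[d],1}$ is the number of interior vertices [St]. The coefficients with $k\ge2$ are covered by (1) with $J=\emptyset$. *q.e.d.*

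We finish with the equality case of Gal's inequalities. For $k=2$, Choi gives a more precise, combinatorial description [C, Thm. 1.3].

**Theorem 4.4.** *Let Δ be a flag homology $(d-1)$-sphere, and let $1\le k\le d/2$. The following conditions are equivalent.*

*(1) $\gamma_k(\Delta)=0$.*

*(2) $\gamma_k(\operatorname{lk}\sigma)=0$ for every face σ with $d-2k$ vertices.*

*(3) $\gamma_i(\Delta)=0$ for every $i\ge k$.*

*(4) $\mathrm H_i(G_K;D_K)=0$ for every induced subcomplex $K$ of Δ and every $i\ge k$.*

*Proof.* Let $L$ be a homology $(m-1)$-sphere. Then $f_L(-1/2)$ is zero if $m$ is odd, and equals $(-1/4)^i\gamma_i(L)$ if $m=2i$. Taking the Euler characteristic in Lemma 1.3, we get

$$\dim\mathrm H_i(C(\sigma))=2^{-d}\gamma_i(\operatorname{lk}\sigma)\qquad(|\sigma|=d-2i). \tag{4.2}$$

Substitute the expansion

$$f_\Delta(y)=\sum_{\sigma\in\Delta}(y+1/2)^{|\sigma|}f_{\operatorname{lk}\sigma}(-1/2)$$

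into (0.1). Comparing the coefficients of $(-Y^2)^i$ gives

$$\sum_{|\sigma|=d-2i}\gamma_i(\operatorname{lk}\sigma)=\sum_{r\ge i}2^{d-2r}\binom ri\gamma_r(\Delta). \tag{4.3}$$

Theorem 4.1 gives $\gamma(\Delta)\ge\frac12\gamma(\operatorname{lk}v)\ge0$ for every vertex $v$. By iteration, (1) implies (2). By (4.3) and nonnegativity, (2) implies (3). Clearly (3) implies (1).

Assume (3). By (4.2), (4.3) and Lemma 1.3, no complex $C(\sigma)$ has homology in a degree $i\ge k$. Take the complex $\mathsf F$ for $\tau=\emptyset$, and set $p_v=0$ for the vertices of $K$ and $p_v=1$ for the others. Filtering by $|\sigma|$ shows that the resulting complex has no homology in degrees $i\ge k$.

The summands with $\rho\in K$ form a subcomplex. Filter the quotient by $|\rho|$. Each graded piece is acyclic, since ρ contains a vertex with $p_v=1$. Hence the subcomplex has no homology in degrees $i\ge k$ either.

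This subcomplex splits according to σ, and its summand for $\sigma=\emptyset$ is $\bigoplus_{\rho\in K}M_\rho$. Lemmas 1.2 and 1.3 now give (4).

Finally, assume (4), and let $|\sigma|=d-2k$. The link of σ is induced, so $\mathrm H_k(C(\sigma))=0$ by the proof of Lemma 1.3. Then (4.2) gives (2). *q.e.d.*
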